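\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TC}{\operatorname{TC}}

\title{Uplink-Downlink Duality in Multiantenna and Multihop\\ Gaussian Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Liu, Patil, and Yu showed that, under a sum-power constraint, compression-based relaying achieves the same rate regions in the uplink and the downlink of a two-hop network with single-antenna nodes. They asked whether this duality extends to general relay networks, and whether it extends to capacity regions. This paper answers both questions. For every Gaussian relay network, with any topology, any numbers of antennas, and any additional noiseless links, the Gaussian noisy network coding region of the uplink equals the Gaussian distributed decode-forward region of the reciprocal downlink. The equality is exact and needs no time sharing. The key observation is that data streams and quantization streams form a single linear system, whose adjoint describes the downlink. The same observation extends all four two-hop dualities of Liu et al.\ to multiantenna users and relays. Capacity duality, in contrast, is false: each of the two inclusions fails for a two-hop network with two single-antenna users and two single-antenna relays. The worst-case distance between the two capacity regions grows linearly with the total number of antennas.
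\end{abstract}

\section{Introduction}

Reversing every link of a Gaussian multiple-access channel produces a Gaussian broadcast channel with the same capacity region, provided that the total power budget is the same \cite{VJG,VT,WSS}. This paper studies how much of this duality survives when relays are placed between the users and a central processor (CP). Such networks arise in cloud radio access and cell-free systems, where multiantenna access points reach the CP over rate-limited fronthaul, possibly across several wired or wireless hops.

Liu, Liu, Patil, and Yu \cite{LLPY} treated two-hop networks in which every user and relay has one antenna, and in which compression is processed separately from the messages. They proved that the uplink and downlink rate regions agree for four pairs of strategies. These strategies are special cases of noisy network coding (NNC) \cite{NNC} and distributed decode-forward (DDF) \cite{DDF}, which apply to arbitrary networks. Their paper ends with two questions. Is there a computational duality for general networks? Is there a duality of capacity regions, for two hops or in general? We show that the answer to the first is yes and the answer to the second is no.

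\subsection{Prior Works on Uplink-Downlink Duality}

\subsubsection{Channels Without Relays}
With fixed filters, uplink and downlink power control are governed by a nonnegative matrix and its transpose. This is the basis of duality for signal-to-interference ratios \cite{RLT,VT} and for mean-squared errors \cite{SSB}, and we use the same mechanism. Individual power constraints in the downlink correspond to uncertain noise in the uplink \cite{YuLan}.

\subsubsection{Two-Hop Networks with Compressing Relays}
Duality under independent compression was proved in \cite{LPY}. The duality between Wyner-Ziv compression and the multivariate compression of \cite{Park} was proved in \cite{LLPY} by semidefinite programming. Fan et al.\ \cite{Fan} later showed that the semidefinite relaxation of the downlink beamforming and compression problem is tight. All three works assume single-antenna nodes. A duality for integer-forcing is given in \cite{EBN}. Joint processing is compared with successive processing, using submodularity, in \cite{ZXYC} for the uplink and in \cite{PatilYu} for the downlink.

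\subsubsection{Multihop Networks and Capacity}
Exact duality is known for amplify-and-forward relaying \cite{JGH}. Lim, Kim, and Kim \cite{DDF} point out that NNC and DDF mirror each other in their operations and in the form of their bounds, but do not show that the regions are equal. Under per-node power constraints, both schemes come within a constant gap of the cut-set bound \cite{NNC,DDF,GHK}; approximate reciprocity under equal per-node powers is discussed in \cite{KRV}. On the converse side, Wu, Barnes, and \"Ozg\"ur \cite{WBO} showed that a relay link of finite capacity cannot attain the full-cooperation rate. Courtade \cite{Courtade} strengthened the entropy power inequality and applied it to the one-sided interference channel.

\subsection{Overview of Main Results}

All results are under a common sum-power constraint.
\begin{itemize}
\item The Gaussian NNC region of any network equals the Gaussian DDF region of its reciprocal (Theorem~\ref{thm:general}). In two hops, this is a duality between joint decoding and joint encoding.
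\item The four dualities of \cite{LLPY} hold for any numbers of antennas (Theorem~\ref{thm:cases}).
\item In general, neither capacity region contains the other, even in the model of \cite{LLPY} (Theorem~\ref{thm:counter}).
\item With $N_a$ antennas in total, the capacity regions are within $N_a$ bits of each other, summed over all users. They can differ by $\lfloor N_a/4\rfloor/250$ bits in either direction (Theorem~\ref{thm:gap}).
\end{itemize}

The duality proofs decompose a strategy into scalar streams. A data stream earns rate and a quantization stream spends rate, but in both cases the signed rate is the logarithm of a ratio of two variances. Once the successive prediction coefficients are fixed along with the beamformers, all these variances are linear in the stream powers. Rate tuples that are not corner points are reached by splitting streams, an idea taken from rate splitting \cite{RU,GRUW} and quantization splitting \cite{ChenBerger}.

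\subsection{Organization}

Section~\ref{sec:model} defines the networks and their rate regions, and Section~\ref{sec:main} states the theorems. Sections~\ref{sec:p1} to \ref{sec:p4} prove them. Section~\ref{sec:rel} collects the correspondences between the two directions, Section~\ref{sec:app} gives applications, and Section~\ref{sec:end} concludes.

\emph{Notation}: Logarithms are to base two. Gaussian vectors are zero-mean and circularly symmetric. A vector is \emph{standard} if it is $\CN(\bm 0,\bm I)$; empty vectors are allowed. We subtract $\log(\pi e)$ per complex dimension from every differential entropy. Thus $h(\bm v)$ is the log-determinant of the covariance of a Gaussian $\bm v$, and standard vectors have entropy zero. For a set $T$ of nodes, $\bm v_T=(\bm v_k)_{k\in T}$ and $r(T)=\sum_{k\in T}r_k$.

\section{System Model and Achievable Rate Regions}\label{sec:model}

The network consists of the CP, called node $0$, and the nodes $\cN=\{1,\ldots,N\}$. In the uplink, each node of $\cN$ has any number of transmit and receive antennas, possibly zero, and the CP has any number of receive antennas. The downlink exchanges the two kinds of antennas. Let $N_a$ be the total number of antennas of both kinds. Stacking the signals of all nodes, the channels are
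\begin{equation}\label{eq:channel}
\bm y^{\ul}=\bm H\bm x^{\ul}+\bm z^{\ul},\qquad \bm y^{\dl}=\bm H^H\bm x^{\dl}+\bm z^{\dl},
\end{equation}
with standard noise and an arbitrary matrix $\bm H$. Superscripts are dropped when the direction is clear. The uplink also has a noiseless link of capacity $C_{jk}\in[0,\infty)$ from each $j\in\cN$ to each other node $k$. The downlink has the same links reversed.

Node $k\in\cN$ has a message of rate $R_k\ge0$, which it sends to the CP in the uplink and receives from the CP in the downlink. A pure relay has $R_k=0$. All nodes operate causally, and the average total transmit power is at most $P$. The capacity regions are denoted by $\cC^{\ul}(P)$ and $\cC^{\dl}(P)$.

For $T\subseteq\cN$, let $T^c=\cN\setminus T$ and $\bar T=T^c\cup\{0\}$. Let $\bm H_T$ be the block of $\bm H$ from the transmit antennas of $T$ to the receive antennas of $\bar T$. Define
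\begin{equation}
c(T)=\sum_{j\in T,\,k\in\bar T}C_{jk},\qquad
\cP(\phi)=\{\bm r\in\mathbb R^N: r(T)\le\phi(T)\ \text{for all } T\subseteq\cN\},
\end{equation}
where $\phi$ is any set function. The cut function $c$ is submodular.

\subsection{Multiple-Access Relay Network}

An \emph{uplink strategy} consists of matrices $\bm A_k,\bm B_k$, $k\in\cN$, with any finite numbers of columns. They define the inputs and the quantized observations
\begin{equation}\label{eq:ulstrategy}
\bm x_k=\bm A_k\bm s_k,\qquad \hat{\bm y}_k=\bm B_k^H\bm y_k+\bm e_k,
\end{equation}
where all $\bm s_k,\bm e_k$ are standard and independent of each other and of the noise. The usual test channel with quantization noise covariance $\bm Q_k$ corresponds to $\bm B_k=\bm Q_k^{-1/2}$. The power of the strategy is $\E\|\bm x\|^2$, and its NNC cut function is
\begin{equation}\label{eq:nnc}
\phi^{\ul}(T)=I(\bm x_T;\hat{\bm y}_{T^c},\bm y_0\mid\bm x_{T^c})-I(\bm y_T;\hat{\bm y}_T\mid\bm x,\hat{\bm y}_{T^c},\bm y_0).
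\end{equation}
Put $\bm w_k=(\bm s_k,\hat{\bm y}_k)$. The two mutual informations equal $-h(\bm s_T|\bm w_{T^c},\bm y_0)$ and $h(\hat{\bm y}_T|\bm s_T,\bm w_{T^c},\bm y_0)$, so
\begin{equation}\label{eq:ulent}
\phi^{\ul}(T)=-h(\bm w_T|\bm w_{T^c},\bm y_0)=h(\bm w_{T^c}|\bm y_0)-h(\bm w_{\cN}|\bm y_0).
\end{equation}
In particular, $\phi^{\ul}$ is submodular. Direct evaluation of \eqref{eq:nnc} also gives
\begin{equation}\label{eq:uldet}
\phi^{\ul}(T)=\log\big|\bm I+\bm\Lambda_{\bar T}^{1/2}\bm H_T\bm K_T\bm H_T^H\bm\Lambda_{\bar T}^{1/2}\big|+\sum_{k\in T}\log|\bm I-\bm\Lambda_k|,
\end{equation}
where $\bm K_T$ and $\bm\Lambda_{\bar T}$ are block diagonal, with blocks $\bm K_k=\bm A_k\bm A_k^H$, $\bm\Lambda_k=\bm I-(\bm I+\bm B_k\bm B_k^H)^{-1}$, and $\bm\Lambda_0=\bm I$.

The Gaussian NNC region $\cR^{\ul}(P)$ is the set of $\bm R\ge\bm0$ that lie in $\cP(\phi^{\ul}+c)$ for some uplink strategy of power at most $P$. By the NNC theorem \cite{NNC}, $\cR^{\ul}(P)\subseteq\cC^{\ul}(P)$. The term $c$ results from giving the noiseless links independent uniform inputs and leaving their outputs unquantized.

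\subsection{Broadcast Relay Network}

A \emph{downlink strategy} is a jointly Gaussian distribution of the inputs $\bm x_0,\ldots,\bm x_N$ and of auxiliary vectors $\bm u_1,\ldots,\bm u_N$ of any finite dimensions, independent of the noise. Its power is $\E\|\bm x\|^2$. Let $T_k=\{j\in T:j<k\}$, and define the total correlation
\[
\TC(T)=\sum_{k\in T}I(\bm u_k,\bm x_k;\bm u_{T_k},\bm x_{T_k}).
\]
We require $\TC(\cN)<\infty$, since otherwise the cut $\cN$ permits no rate. The DDF cut function is
\begin{equation}\label{eq:ddf}
\phi^{\dl}(T)=\sum_{k\in T}I(\bm u_k;\bm y_k|\bm x_k)-\TC(T).
\end{equation}
By the chain rule, this equals the expression of \cite{DDF},
\[
I(\bm x_{\bar T};\bm u_T|\bm x_T)-\sum_{k\in T}\big[I(\bm u_k;\bm u_{T_k},\bm x|\bm x_k,\bm y_k)+I(\bm x_k;\bm x_{T_k})\big],
\]
whenever the terms of the latter are finite.

Choose Gaussian vectors $\bm\xi_k$ and $\bm v_k=(\bm\xi_k,\bm\mu_k)$ with nonsingular covariances, whose entries span the same spaces as those of $\bm x_k$ and $(\bm x_k,\bm u_k)$, respectively. Then $\bm v_{\cN}$ is nonsingular because $\TC(\cN)<\infty$, and
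\begin{equation}\label{eq:dlent}
\phi^{\dl}(T)=h(\bm v_T)-\sum_{k\in T}\big[h(\bm\xi_k)+h(\bm\mu_k|\bm\xi_k,\bm y_k)\big].
\end{equation}
Hence $\phi^{\dl}$ is submodular.

The Gaussian DDF region $\cR^{\dl}(P)$ is the set of $\bm R\ge\bm0$ that lie in $\cP(\phi^{\dl}+c)$ for some downlink strategy of power at most $P$. By the DDF theorem for broadcast relay networks \cite{DDF}, $\cR^{\dl}(P)\subseteq\cC^{\dl}(P)$. Here each noiseless link has an independent uniform input, which is appended to the auxiliary variable of its receiver. The two achievability theorems are used only in Theorem~\ref{thm:gap}.

\subsection{Two-Hop Networks with Separate Compression}

In a \emph{two-hop network}, $\cN$ consists of users $\cK$ and relays $\cM$. In the uplink, users only transmit and relays only receive. The CP has no antennas, and the only noiseless links are those between relay $m$ and the CP, of capacity $C_m$.

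We describe the strategies of \cite{LLPY} by a partial order $\prec$ in which every relay precedes every user. The users are either unordered (linear processing) or totally ordered (successive cancellation and dirty-paper coding). The relays are either unordered (independent compression) or totally ordered (Wyner-Ziv and multivariate compression). The four combinations are Cases I--IV of \cite{LLPY}.

The region $\cR^{\ul}_{\prec}(P)$ consists of the nonnegative user rates for which some strategy \eqref{eq:ulstrategy} of power at most $P$ satisfies, for all $k\in\cK$ and $m\in\cM$,
\begin{equation}\label{eq:ulcases}
R_k\le I\big(\bm s_k;\hat{\bm y}_{\cM}\mid(\bm s_j)_{j\in\cK,\,j\prec k}\big),\qquad
C_m\ge I\big(\bm y_m;\hat{\bm y}_m\mid(\hat{\bm y}_l)_{l\prec m}\big).
\end{equation}
In the downlink, the relays send $\bm x=\sum_{k\in\cK}\bm G_k\bm s_k+\bm e$. The $\bm s_k$ are independent and standard, and $\bm e\sim\CN(\bm0,\bm Q)$ is independent of them. If the relays are unordered, $\bm Q$ must be block diagonal across relays. The region $\cR^{\dl}_{\prec}(P)$ consists of the nonnegative user rates for which some such choice with $\E\|\bm x\|^2\le P$ satisfies
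\begin{equation}\label{eq:dlcases}
R_k\le I\big(\bm s_k;\bm y_k\mid(\bm s_j)_{j\succ k}\big),\qquad
C_m\ge I\big(\bm x_m;\bm s_{\cK},(\bm x_l)_{l\in\cM,\,l\succ m}\big).
\end{equation}
These are the multiantenna forms of the rate expressions in \cite{LLPY}, with the downlink orders reversed relative to the uplink.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:general}
Consider any network \eqref{eq:channel}, any $P\ge0$, and any $\bm r\in\mathbb R^N$. There is an uplink strategy of power at most $P$ with $\bm r\in\cP(\phi^{\ul}+c)$ if and only if there is a downlink strategy of power at most $P$ with $\bm r\in\cP(\phi^{\dl}+c)$. In particular,
\[
\cR^{\ul}(P)=\cR^{\dl}(P).
\]
\end{theorem}

No closure or convex hull is taken. We write $\cR(P)$ for the common region.

\begin{theorem}\label{thm:cases}
For every two-hop network with any numbers of antennas, every $P\ge0$, and every order $\prec$ as above,
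\[
\cR^{\ul}_{\prec}(P)=\cR^{\dl}_{\prec}(P).
\]
\end{theorem}

\begin{theorem}\label{thm:counter}
Consider the two-hop network with two single-antenna users, two single-antenna relays, $C_1=C_2=4$, and $P=975/64$. Let
\[
\bm H^{(1)}=\begin{bmatrix}8&4\\0&1\end{bmatrix},\qquad
\bm H^{(2)}=\begin{bmatrix}1&4\\0&8\end{bmatrix}.
\]
For $\bm H^{(1)}$, the user rates $(4,4)$ lie in the uplink capacity region but not in the downlink capacity region. For $\bm H^{(2)}$, the reverse holds.

More generally, attach $\ell$ disjoint copies of either network to one CP, with total power $\ell P$. In the first-named direction, all $2\ell$ users can have rate $4$. In the opposite direction, every achievable tuple with user rates at most $4$ and relay rates zero has sum at most $(8-1/250)\ell$.
\end{theorem}

To measure the failure of capacity duality, let
\[
d(\mathcal A,\mathcal B)=\sup_{\bm R\in\mathcal A}\ \inf_{\bm R'\in\mathcal B}\|\bm R-\bm R'\|_1 .
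\]

\begin{theorem}\label{thm:gap}
For every network and every $P$, both $d(\cC^{\ul}(P),\cR(P))$ and $d(\cC^{\dl}(P),\cR(P))$ are at most $N_a$. Moreover, with the supremum taken over all powers and all networks with $N_a$ antennas,
\[
\frac{\lfloor N_a/4\rfloor}{250}\le\sup d(\cC^{\ul},\cC^{\dl})\le N_a,\qquad
\frac{\lfloor N_a/4\rfloor}{250}\le\sup d(\cC^{\dl},\cC^{\ul})\le N_a.
\]
\end{theorem}

One of the two non-inclusions can also be read off from \cite{WBO}, although with no explicit constant. Take one user, two relays with unit gains, and $C_1=C_2=\log(1+2P)$. The downlink attains $\log(1+2P)$ by sending the message to both relays, whereas the uplink capacity is strictly smaller by \cite{WBO}. The proof of Theorem~\ref{thm:counter} handles both directions with one converse.

\section{Proof of Theorem \ref{thm:general}}\label{sec:p1}

The proof has three steps. We establish duality for successive schemes made of scalar streams. We then show that such schemes lie in the NNC and DDF regions, and finally that they exhaust these regions.

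\subsection{Duality of Stream Schemes}

A \emph{design} has $n\ge0$ streams and an $n\times n$ lower-triangular matrix $\bm L$ with unit diagonal. Stream $i$ belongs to a node $\kappa(i)\in\cN$ and has three vectors:
\begin{itemize}
\item $\bm a_i$, indexed by all uplink transmit antennas and supported on those of node $\kappa(i)$;
\item $\bm b_i$, indexed by all uplink receive antennas and supported on those of node $\kappa(i)$;
\item $\bm d_i$, indexed by all uplink receive antennas and supported on those of the CP.
\end{itemize}
Each stream is either a \emph{data stream}, with $\bm b_i=\bm0$, or a \emph{quantization stream}, with $\bm a_i=\bm0$. Let $\bm A,\bm B,\bm D$ have these vectors as columns, and define
\begin{equation}\label{eq:FM}
\bm F=[\bm f_1,\ldots,\bm f_n]=\bm B\bm L^H+\bm D,\qquad \bm M=\bm L+\bm F^H\bm H\bm A .
\end{equation}

An \emph{uplink stream scheme} is a design together with powers $p_i>0$. With $\bm\omega\sim\CN(\bm0,\diag(\bm p))$ independent of the noise, set
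\begin{equation}\label{eq:ulstream}
\bm x=\bm A\bm\omega,\qquad \bm W=\bm\omega+\bm B^H\bm y,\qquad
\bm\epsilon^{\ul}=\bm L\bm W+\bm D^H\bm y=\bm M\bm\omega+\bm F^H\bm z .
\end{equation}
Thus $W_i$ is a data symbol or a quantized observation, and $\epsilon_i^{\ul}$ is the error of a linear prediction of $W_i$ from $W_{<i}$ and $\bm y_0$.

A \emph{downlink stream scheme} is a design together with powers $q_i>0$. With $\bm\nu\sim\CN(\bm0,\diag(\bm q))$ independent of the noise, set
\begin{equation}\label{eq:dlstream}
\bm V=\bm L^H\bm\nu,\qquad \bm x=\bm B\bm V+\bm D\bm\nu=\bm F\bm\nu,\qquad
\bm\epsilon^{\dl}=\bm V+\bm A^H\bm y=\bm M^H\bm\nu+\bm A^H\bm z .
\end{equation}
Here $\Var(V_i|V_{>i})=q_i$, and $\epsilon_i^{\dl}$ is the error of a linear estimate of $V_i$ from $\bm y_{\kappa(i)}$.

The \emph{stream rates}, which may be negative, are
\[
\rho_i^{\ul}=\log\frac{p_i}{\Var\epsilon_i^{\ul}},\qquad \rho_i^{\dl}=\log\frac{q_i}{\Var\epsilon_i^{\dl}}.
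\]
The \emph{node rate} $r_k$ is the sum of the rates of the streams of node $k$. Put $\Psi_{ij}=|M_{ij}|^2$, $\alpha_i=\|\bm a_i\|^2$, and $\beta_i=\|\bm f_i\|^2$. Then
\begin{equation}\label{eq:var}
\Var\epsilon_i^{\ul}=(\bm\Psi\bm p+\bm\beta)_i,\quad
\Var\epsilon_i^{\dl}=(\bm\Psi^T\bm q+\bm\alpha)_i,\quad
\E\|\bm x^{\ul}\|^2=\bm\alpha^T\bm p,\quad
\E\|\bm x^{\dl}\|^2=\bm\beta^T\bm q .
\end{equation}
The variances are positive, because $M_{ii}=1$ whenever $\bm f_i=\bm0$ or $\bm a_i=\bm0$.

\begin{proposition}\label{prop:dual}
For every stream scheme in one direction, there is a stream scheme in the other direction with no larger power and no smaller node rates. Its design is obtained from the given one by deleting streams.
\end{proposition}

\begin{IEEEproof}
Call a nonempty set $S$ of streams \emph{idle} if one of the following holds:
\begin{enumerate}
\item[(a)] $\bm f_i=\bm0$ for all $i\in S$, and $M_{ij}=0$ for all $i\in S$, $j\notin S$;
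\item[(b)] $\bm a_j=\bm0$ for all $j\in S$, and $M_{ij}=0$ for all $i\notin S$, $j\in S$.
\end{enumerate}
In case (a), the rows of $\bm M$ and $\bm L$ indexed by $S$ agree, so $L_{ij}=0$ for $i\in S$, $j\notin S$. Since $\bm B$ and $\bm D$ are supported on different antennas, $\bm F_S=\bm0$ gives $\bm B_S\bm L_{SS}^H=\bm0$, and hence $\bm B_S=\bm0$. In case (b), the columns of $\bm M$ and $\bm L$ indexed by $S$ agree, so $L_{ij}=0$ for $i\notin S$, $j\in S$.

In both cases, $L_{ij}^*\bm b_j=\bm0$ for $i\notin S$, $j\in S$. Deleting the streams of $S$, with the corresponding rows and columns of $\bm L$, therefore leaves the remaining $\bm f_i$ and $M_{ij}$ unchanged. By \eqref{eq:var}, no remaining variance increases, and neither does the power. Also, $M_{ii}=1$ for $i\in S$, so the deleted streams had nonpositive rates. By repeated deletion, we may assume that there is no idle set.

Suppose the given scheme is in the uplink, and put $\bm\Gamma=\diag(2^{-\rho_i^{\ul}})$. Then
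\begin{equation}\label{eq:primal}
(\bm\Gamma-\bm\Psi)\bm p=\bm\beta .
\end{equation}
The nonnegative matrix $\bm\Pi=\diag(\bm p)^{-1}\bm\Gamma^{-1}\bm\Psi\diag(\bm p)$ has row sums at most one, and row $i$ has sum less than one if $\beta_i>0$. Draw an arc $i\to j$ when $\Psi_{ij}>0$, and regard each stream as reachable from itself.

Every stream can reach a stream $i$ with $\beta_i>0$, since those that cannot would form an idle set of type (a). Hence all row sums of $\bm\Pi^n$ are less than one, and $\bm\Gamma^{-1}\bm\Psi$ has spectral radius less than one. Define
\[
\bm q^T=\bm\alpha^T(\bm\Gamma-\bm\Psi)^{-1}=\sum_{l\ge0}\bm\alpha^T(\bm\Gamma^{-1}\bm\Psi)^l\bm\Gamma^{-1}.
\]
Every stream is reachable from a stream $j$ with $\alpha_j>0$, since those that are not would form an idle set of type (b). Hence every $q_i$ is positive. Now
\begin{equation}\label{eq:dual}
(\bm\Gamma-\bm\Psi^T)\bm q=\bm\alpha
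\end{equation}
says that $\rho_i^{\dl}=\rho_i^{\ul}$ for all $i$. The powers agree because $\bm\beta^T\bm q=\bm q^T(\bm\Gamma-\bm\Psi)\bm p=\bm\alpha^T\bm p$.

If the given scheme is in the downlink, replace $(\bm\Psi,\bm\alpha,\bm\beta)$ by $(\bm\Psi^T,\bm\beta,\bm\alpha)$. This exchanges the two types of idle sets, and the same argument applies.
\end{IEEEproof}

\subsection{From Stream Schemes to Strategies}

\begin{proposition}\label{prop:merge}
Given a stream scheme with node rates $\bm r$, there is a strategy in the same direction, with the same power, such that $\bm r\in\cP(\phi^{\ul})$ or $\bm r\in\cP(\phi^{\dl})$, respectively.
\end{proposition}

\begin{IEEEproof}
In the uplink, let $\bm A_k$ have columns $\sqrt{p_i}\,\bm a_i$ for the data streams of node $k$. Let $\bm B_k$ have columns $\bm b_i/\sqrt{p_i}$ for its quantization streams. Both are restricted to the antennas of node $k$. Then $\bm w_k=(W_i/\sqrt{p_i})_{\kappa(i)=k}$. By \eqref{eq:ulent}, the chain rule, and the fact that conditioning reduces entropy,
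\[
\phi^{\ul}(T)\ge\sum_{\kappa(i)\in T}\big[\log p_i-h(W_i|W_{<i},\bm y_0)\big]\ge\sum_{\kappa(i)\in T}\big[\log p_i-h(\epsilon_i^{\ul})\big]=r(T).
\]

In the downlink, keep $\bm x$ and take $\bm u_k=(V_i)_{\kappa(i)=k}$. Write $\bm u_k=(\bm u_k',\bm u_k'')$ for its quantization and data parts. Since $\bm x_k$ is a function of $\bm u_k'$,
\[
I(\bm u_k;\bm y_k|\bm x_k)\ge I(\bm u_k'';\bm y_k|\bm u_k')=h(\bm u_k)-h(\bm u_k')-h(\bm u_k''|\bm u_k',\bm y_k)\ge h(\bm u_k)-\sum_{\kappa(i)=k}h(\epsilon_i^{\dl}).
\]
Moreover, $\TC(T)=\sum_{k\in T}h(\bm u_k)-h(\bm u_T)$ is finite, and
\[
h(\bm u_T)\ge\sum_{\kappa(i)\in T}h(V_i|V_{>i})=\sum_{\kappa(i)\in T}\log q_i.
\]
Substituting into \eqref{eq:ddf} gives $\phi^{\dl}(T)\ge r(T)$.
\end{IEEEproof}

\subsection{From Strategies to Stream Schemes}

\begin{proposition}\label{prop:split}
If $\bm r\in\cP(\phi^{\ul})$ for an uplink strategy, or $\bm r\in\cP(\phi^{\dl})$ for a downlink strategy, then there is a stream scheme in the same direction with no larger power and with node rates at least $\bm r$.
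\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:split}.
\end{IEEEproof}

Propositions~\ref{prop:split}, \ref{prop:dual}, and \ref{prop:merge}, applied in this order, prove the theorem when $c=0$. To include the noiseless links, we use the identity
\begin{equation}\label{eq:mink}
\cP(\phi_1+\phi_2)=\cP(\phi_1)+\cP(\phi_2),
\end{equation}
valid for submodular functions that vanish on the empty set \cite[Ch.~44]{Schrijver}. If $\bm r\in\cP(\phi^{\ul}+c)$, write $\bm r=\bm r'+\bm r''$ with $\bm r'\in\cP(\phi^{\ul})$ and $\bm r''\in\cP(c)$. The case $c=0$, which allows negative entries, gives a downlink strategy of no larger power with $\bm r'\in\cP(\phi^{\dl})$. Then $\bm r\in\cP(\phi^{\dl}+c)$. The reverse direction is identical. This proves Theorem~\ref{thm:general}.

\begin{remark}\label{rem:ts}
Coded time sharing averages the cut functions and the powers of finitely many strategies. By \eqref{eq:mink}, a point of the averaged polyhedron is the same average of points of the individual polyhedra. Theorem~\ref{thm:general} applies to each of these points, so the time-shared regions are also equal.
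\end{remark}

\section{Proof of Theorem \ref{thm:cases}}\label{sec:p2}

Number the streams node by node, in an order that extends $\prec$. Call a design \emph{compatible} if users have only data streams, relays have only quantization streams, and $L_{ij}\ne0$ implies $\kappa(j)=\kappa(i)$ or $\kappa(j)\prec\kappa(i)$. Here $\bm D$ is empty, because the CP has no antennas.

Deleting streams preserves compatibility. By Proposition~\ref{prop:dual}, it therefore suffices to prove the following in each direction: $\bm R$ lies in the region if and only if some compatible stream scheme of power at most $P$ has $r_k\ge R_k$ for all users and $r_m\ge-C_m$ for all relays.

\subsection{Uplink}

The two mutual informations in \eqref{eq:ulcases} equal $-h(\bm w_k|\bm w_{\prec k})$ and $h(\bm w_m|\bm w_{\prec m})$. Given a strategy, take the entries of the $\bm w_j$ as the streams $W_i$, with $p_i=1$. Choose $\bm L$ so that $\epsilon_i^{\ul}$ is the residual of $W_i$ after regression on the streams of the preceding nodes and the earlier streams of its own node. The design is compatible, and the chain rule gives $r_j=-h(\bm w_j|\bm w_{\prec j})$ for every node $j$.

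Conversely, given a compatible scheme, form the strategy of Proposition~\ref{prop:merge}. Each prediction uses only the variables just listed, so $-h(\bm w_j|\bm w_{\prec j})\ge r_j$.

\subsection{Downlink}

Write $\bm V_{(j)}$ and $\bm\nu_{(j)}$ for the entries that belong to node $j$. In a compatible scheme, $\bm V_{(j)}$ is a unit-triangular transform of $\bm\nu_{(j)}$ plus a linear function of $\bm\nu_{\succ j}$.

Given such a scheme, let $\bm s_k$ be $\bm\nu_{(k)}$ normalized to unit variances. Let $\bm e$ be the part of $\bm x$ that comes from the relays' entries of $\bm\nu$. If the relays are unordered, then $\bm e_m$ depends only on $\bm\nu_{(m)}$, so $\bm Q$ is block diagonal. For a user $k$,
\[
I(\bm s_k;\bm y_k|\bm s_{\succ k})=h(\bm\nu_{(k)})-h(\bm V_{(k)}|\bm y_k,\bm\nu_{\succ k})\ge r_k .
\]
For a relay $m$, the vector $\bm x_m$ is a function of $\bm V_{(m)}$. By transitivity of $\prec$, the pair $(\bm s_{\cK},\bm x_{\succ m})$ is a function of $\bm\nu_{\succ m}$. Hence
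\[
I(\bm x_m;\bm s_{\cK},\bm x_{\succ m})\le I(\bm V_{(m)};\bm\nu_{\succ m})=h(\bm V_{(m)})-h(\bm\nu_{(m)})\le-r_m .
\]

Conversely, suppose \eqref{eq:dlcases} holds. For user $k$, take $\bm\nu_{(k)}=\bm s_k$. Regress each entry $\nu_i$ on $\bm y_k$, on $\bm s_{\succ k}$, and on the higher-numbered entries of $\bm s_k$. Write the residual as $V_i+\bm a_i^H\bm y$, where $V_i$ collects all terms other than $\bm y_k$. The chain rule gives $r_k=I(\bm s_k;\bm y_k|\bm s_{\succ k})$.

For relay $m$, choose a standard vector $\bm V_{(m)}$ that spans the same space as $\bm x_m$. Its expansion coefficients are the vectors $\bm b_i$. Let $\nu_i$ be the residual of $V_i$ after regression on $\bm s_{\cK}$, on $\bm x_{\succ m}$, and on the higher-numbered entries of $\bm V_{(m)}$. These residuals have positive variance because $C_m$ is finite.

All the $\nu_i$ are independent. For ordered relays, this is Gram-Schmidt orthogonalization. For unordered relays, it also uses that $\bm\nu_{(m)}$ is a linear function of $\bm e_m$. Backward induction on the streams gives $\bm V=\bm L^H\bm\nu$ with a compatible $\bm L$. Finally,
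\[
r_m=h(\bm V_{(m)}|\bm s_{\cK},\bm x_{\succ m})=-I(\bm x_m;\bm s_{\cK},\bm x_{\succ m})\ge-C_m.
\]
None of these conversions changes the power. This proves Theorem~\ref{thm:cases}.

The construction never increases the number of streams of a user. A single-antenna user needs only one uplink stream, so one column of $\bm G_k$ suffices, as in \cite{LLPY}.

\section{Proof of Theorem \ref{thm:counter}}\label{sec:p3}

The cross gain $4$ is strong relative to the direct gain $1$ and weak relative to the direct gain $8$. Reversing the network changes which of the two comparisons matters.

\subsection{Achievability}

Consider the uplink with $\bm H^{(1)}$ or the downlink with $\bm H^{(2)}$. After relabeling, the wireless hop is
\[
y_a=x_a+z_a,\qquad y_b=4x_a+8x_b+z_b .
\]
Use independent Gaussian codebooks of powers $15$ and $15/64$, whose sum is $P$. Receiver $a$ has signal-to-noise ratio $15$. Receiver $b$ first decodes $x_a$ at ratio $240/16=15$, cancels it, and then decodes $x_b$ at ratio $15$. This is the very strong interference scheme of \cite{Carleial}. Each fronthaul link carries one message, so the rates $(4,4)$ lie in the capacity region. The same scheme works in every copy.

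\subsection{Converse}

Consider the downlink with $\bm H^{(1)}$ or the uplink with $\bm H^{(2)}$. Now the wireless hop is
\[
y_a=8x_a+z_a,\qquad y_b=4x_a+x_b+z_b.
\]
Put $s_a=8x_a$ and $s_b=x_b$. The following bound allows the two transmitters to use dependent indices and the two receivers to forward arbitrary functions.

\begin{proposition}\label{prop:Z}
Let $I_a,I_b$ be possibly dependent discrete random variables, and let $\bm s_a,\bm s_b\in\mathbb C^n$ be functions of $I_a$ and $I_b$, respectively. Suppose that $p_a=\E\|\bm s_a\|^2/n$ and $p_b=\E\|\bm s_b\|^2/n$ satisfy $p_a/64+p_b\le975/64$. Let
\[
\bm y_a=\bm s_a+\bm z_a,\qquad \bm y_b=\tfrac12\bm s_a+\bm s_b+\bm z_b,
\]
where $\bm z_a,\bm z_b$ are standard and independent of each other and of $(I_a,I_b)$. Let $J_a$ and $J_b$ be functions of $\bm y_a$ and $\bm y_b$, respectively. If each of $I_a,I_b,J_a,J_b$ takes at most $2^{4n}$ values, then
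\[
I(I_a,I_b;J_a,J_b)<(8-1/250)\,n .
\]
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:Z}.
\end{IEEEproof}

Take a code of length $n$ for $\ell$ copies, with user rates at most $4$. Concatenate the signals of all copies into vectors of length $n\ell$. In the uplink, let $I_a,I_b$ collect the messages and let $J_a,J_b$ collect the fronthaul indices. In the downlink, let $I_a,I_b$ collect the fronthaul indices and let $J_a,J_b$ collect the message estimates.

In both cases the hypotheses of Proposition~\ref{prop:Z} hold with length $n\ell$, and
\[
\text{messages}\to(I_a,I_b)\to(J_a,J_b)\to\text{estimates}
\]
is a Markov chain. Data processing and Fano's inequality bound the sum rate by $(8-1/250)\ell$.

This also gives a bound on the closure. Achievable tuples remain achievable when rates are reduced, so every achievable tuple satisfies
\begin{equation}\label{eq:deficit}
\sum_{k\in\cK}\min\{R_k,4\}\le(8-1/250)\ell.
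\end{equation}
This inequality is preserved under limits. Theorem~\ref{thm:counter} is proved.

\begin{remark}
The failure persists with a single message. Join one further node to all $2\ell$ users by noiseless links of capacity $4$, and let only this node have a message. Proposition~\ref{prop:Z} applies with the contents of these links in place of the users' messages or estimates. The capacity is $8\ell$ in one direction and at most $(8-1/250)\ell$ in the other.
\end{remark}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:p4}

The lower bounds follow from Theorem~\ref{thm:counter} and \eqref{eq:deficit} with $\ell=\lfloor N_a/4\rfloor$, leaving any extra antennas disconnected. Parallel copies are used in a similar way in \cite{CO} to amplify a gap to the cut-set bound.

For the upper bounds, fix a direction. Write $\psi=\phi^{\ul}+c$ or $\psi=\phi^{\dl}+c$ for the total cut function of a strategy. We need two facts. The first adapts the constant-gap arguments of \cite{NNC,DDF} to a sum-power constraint.

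\begin{proposition}\label{prop:cut}
For every $\bm R$ in the capacity region, there is a strategy of power at most $P$ such that $\psi(T)\ge R(T)-N_a$ for all $T$.
\end{proposition}

\begin{proposition}\label{prop:off}
For every strategy and every $S\subseteq\cN$, there is a strategy in the same direction, with no larger power, whose total cut function satisfies $\psi'(T)\ge\psi(T\cup S)-\psi(S)$ for all $T$.
\end{proposition}

Both are proved in Appendix~\ref{app:gap}. Let $\bm R$ and $\psi$ be as in Proposition~\ref{prop:cut}, and let $S$ minimize $\psi$. Then $\psi(S)\le\psi(\emptyset)=0$. The function
\[
\chi(T)=\psi(T\cup S)-\psi(S)
\]
is nonnegative and submodular, and satisfies $\chi(T)\ge R(T)-N_a$.

Choose $\bm R'$ of maximum sum subject to $\bm0\le\bm R'\le\bm R$ and $\bm R'\in\cP(\chi)$. Call $T$ tight if $R'(T)=\chi(T)$. Every $k$ with $R_k'<R_k$ lies in a tight set, and the union $T^*$ of all tight sets is tight by submodularity. Hence
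\[
R'(\cN)=\chi(T^*)+R(\cN\setminus T^*)\ge R(\cN)-N_a ,
\]
that is, $\|\bm R-\bm R'\|_1\le N_a$. By Proposition~\ref{prop:off} and Theorem~\ref{thm:general}, $\bm R'\in\cR(P)$. Since $\cR(P)$ is contained in both capacity regions, Theorem~\ref{thm:gap} follows.

\begin{remark}
The NNC and DDF regions are often stated without the cuts $T$ for which $R(T)=0$. This gives the same regions. Indeed, apply Proposition~\ref{prop:off} with $S$ minimizing $\psi$ over sets of zero-rate nodes. The new strategy satisfies all cuts.
\end{remark}

\section{Duality Relationships}\label{sec:rel}

Table~\ref{tab} lists the role of each part of a design in the two directions. The matrix $\bm L$ accounts for both pairs of nonlinear operations: successive cancellation with dirty-paper coding, and Wyner-Ziv with multivariate compression.

\begin{table}[ht]
\centering
\caption{One design used in the two directions}\label{tab}
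\begin{tabular}{|l|l|l|}
\hline
 & Uplink & Downlink\\ \hline
Processing order & $1,\ldots,n$ & $n,\ldots,1$\\
$\bm a_i$ (data stream) & Transmit beamformer & Receive filter\\
$\bm b_i$ (quantization stream) & Combiner before quantization & Transmit beamformer\\
$\bm d_i$ & Receive filter at the CP & Beamformer at the CP\\
$\bm L$ & Prediction from decoded streams & Correlation with encoded streams\\
Power equation & $(\bm\Gamma-\bm\Psi)\bm p=\bm\beta$ & $(\bm\Gamma-\bm\Psi^T)\bm q=\bm\alpha$\\
Total power & $\bm\alpha^T\bm p$ & $\bm\beta^T\bm q$\\ \hline
\end{tabular}
\end{table}

The Lagrangian interpretation of \cite{LLPY} also extends. Equations \eqref{eq:primal} and \eqref{eq:dual} show that $\bm p$ and $\bm q$ are an optimal primal-dual pair for the linear program of minimizing $\bm\alpha^T\bm p$ subject to $(\bm\Gamma-\bm\Psi)\bm p\ge\bm\beta$ and $\bm p\ge\bm0$. Fixing $\bm L$ is what replaces the semidefinite program of \cite{LLPY} by a linear one.

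\section{Application of Duality}\label{sec:app}

\subsection{Optimizing the Downlink via the Uplink}

A DDF strategy is a joint covariance matrix of all inputs and auxiliary vectors. By Theorem~\ref{thm:general}, it suffices to optimize the two local matrices $\bm K_k$ and $\bm\Lambda_k$ of each node in \eqref{eq:uldet}. Each cut function is concave in $\{\bm K_k\}$ for fixed $\{\bm\Lambda_k\}$, and concave in $\{\bm\Lambda_k\}$ for fixed $\{\bm K_k\}$. We do not claim joint concavity. Any uplink solution yields a downlink solution by splitting into streams and solving the linear system \eqref{eq:dual}.

\subsection{Individual Power Constraints}

The uncertain-noise duality of \cite{YuLan} extends to relay networks. Allow coded time sharing in both directions. Let $P^*(\bm R,\bm\lambda)$ be the infimum of the uplink sum power at which Gaussian NNC supports $\bm R$ when the noise variance at node $k$ is $\lambda_k>0$.

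\begin{corollary}
Gaussian DDF supports $\bm R$ under the individual limits $\E\|\bm x_k\|^2\le P_k+\varepsilon$, $k=0,\ldots,N$, for every $\varepsilon>0$ if and only if $P^*(\bm R,\bm\lambda)\le\sum_k\lambda_kP_k$ for every positive $\bm\lambda$.
\end{corollary}

\begin{IEEEproof}
Divide $\bm y_k^{\ul}$ by $\sqrt{\lambda_k}$ and multiply $\bm x_k^{\dl}$ by $\sqrt{\lambda_k}$. This gives a reciprocal pair with standard noise, whose downlink power is $\sum_k\lambda_k\E\|\bm x_k\|^2$ in the original variables. By Remark~\ref{rem:ts}, $P^*(\bm R,\bm\lambda)$ is the infimum of $\bm\lambda^T\bm\pi$ over the vectors $\bm\pi\ge\bm0$ of downlink power limits that support $\bm R$. This set is convex and is preserved by increasing $\bm\pi$. A point outside its closure is therefore strictly separated from it by a nonnegative $\bm\lambda$, which can be perturbed to be positive. This proves sufficiency, and necessity is immediate.
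\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}

Under a sum-power constraint, Gaussian noisy network coding and Gaussian distributed decode-forward achieve identical rate regions on reciprocal networks, for every topology and antenna configuration. The capacity regions are not identical. Decoding and cancelling an interfering message can be free in one direction and impossible in the other, and the resulting loss can be linear in the number of antennas but no larger.

Theorem~\ref{thm:gap} determines the order of this loss, but not its constant. It also leaves open the precise dependence on the numbers of users and relays in two-hop networks where these numbers are very different. The capacity regions themselves remain unknown.

\appendices

\section{Proof of Proposition \ref{prop:split}}\label{app:split}

\subsection{A Staircase Lemma}

A \emph{staircase} in a box $[\bm t^-,\bm t^+]\subset\mathbb R^N$ is a finite sequence of points from $\bm t^-$ to $\bm t^+$ in which each step increases one coordinate. For a function $\Phi$ on the box, the \emph{gain} of coordinate $k$ is the sum of the increments of $\Phi$ over the steps in that coordinate. The next lemma is a form of the rate-splitting argument of \cite{RU,GRUW}.

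\begin{lemma}\label{lem:stair}
Let $\Phi$ be continuous, and suppose that
\begin{equation}\label{eq:stair}
r(T)\le\Phi(\bm t^+_T,\bm t^-_{T^c})-\Phi(\bm t^-)\qquad\text{for all }T.
\end{equation}
Then there is a staircase on which each coordinate $k$ has gain at least $r_k$.
\end{lemma}

\begin{IEEEproof}
We use induction on $N$, the case $N=1$ being immediate. Let $\bm t(s)$ be $\bm t^-$ with its first coordinate replaced by $s$. Let $s^*$ be the largest $s\in[t_1^-,t_1^+]$ such that
\begin{equation}\label{eq:slack}
r(T)\le\Phi\big(\bm t^+_T,\bm t(s)_{T^c}\big)-\Phi(\bm t(s))\qquad\text{for all nonempty }T\not\ni1 .
\end{equation}
It exists because the set of such $s$ is closed and contains $t_1^-$. Step to $\bm t(s^*)$, and subtract the increment of $\Phi$ from $r_1$. Call the new vector $\bm r'$. Then \eqref{eq:stair} holds for $\bm r'$ on $[\bm t(s^*),\bm t^+]$: for $T\ni1$ the inequality is unchanged, and for $T\not\ni1$ it is \eqref{eq:slack}.

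If $s^*=t_1^+$, the set $T=\{1\}$ gives $r_1'\le0$. Induction on the other coordinates completes the staircase.

Otherwise, by continuity, \eqref{eq:slack} holds with equality at $s^*$ for some nonempty $S\not\ni1$. Apply induction to the coordinates in $S$, moving to $\bm t'=(\bm t^+_S,\bm t(s^*)_{S^c})$. For $T\subseteq S^c$, subtracting the equality for $S$ from the inequality for $T\cup S$ gives
\[
r'(T)\le\Phi(\bm t^+_T,\bm t'_{T^c})-\Phi(\bm t').
\]
Induction on the coordinates in $S^c$ now completes the staircase.
\end{IEEEproof}

\subsection{Splitting a Gaussian Vector}

Let $\bm v$ be Gaussian, and let $\tau_1,\ldots,\tau_l$ be positive weights with sum one. Choose a real orthogonal matrix $\bm O$ with first row $(\sqrt{\tau_j})_j$. Take fresh independent standard vectors $\bm\zeta_2,\ldots,\bm\zeta_l$ of the same dimension as $\bm v$. The \emph{pieces} of $\bm v$ are
\[
\bm v^{(j)}=\sqrt{\tau_j}\,\bm v+\sum_{i\ge2}O_{ij}\bm\zeta_i .
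\]
They satisfy $\bm v=\sum_j\sqrt{\tau_j}\,\bm v^{(j)}$. If $\bm v$ is standard, its pieces are independent and standard. Also define
\[
\bm v[t]=\sqrt t\,\bm v+\sqrt{1-t}\,\bm\zeta,\qquad 0\le t\le1,
\]
with a fresh standard $\bm\zeta$.

Consider a subfamily of pieces of total weight $t>0$, and apply to it an orthogonal matrix with first row $(\sqrt{\tau_j/t})_j$. The result is a copy of $\bm v[t]$ together with standard vectors that are independent of this copy and of all variables defined before the splitting. Orthogonal maps preserve entropy, and independent standard vectors contribute zero. Therefore, in the entropies below, \emph{a subfamily of total weight $t$ may be replaced by $\bm v[t]$}. This also holds for $t=0$.

\subsection{Uplink}

On $[0,1]^N$, define
\[
\Theta(\bm t)=-h(\bm w_1[t_1],\ldots,\bm w_N[t_N]\mid\bm y_0).
\]
The conditional covariance is nonsingular and continuous in $\bm t$, so $\Theta$ is continuous. By \eqref{eq:ulent}, the function $\Phi(\bm t)=\Theta(\bm1)-\Theta(\bm1-\bm t)$ equals $\phi^{\ul}(T)$ at the indicator vector of $T$. Apply Lemma~\ref{lem:stair} to $\Phi$, reflect the staircase by $\bm t\mapsto\bm1-\bm t$, and reverse its order. This gives a staircase on which coordinate $k$ has gain at least $r_k$ for $\Theta$.

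Split each $\bm w_k$, using the lengths of the steps in coordinate $k$ as weights. The pieces are
\[
\bm w_k^{(j)}=\big(\bm s_k^{(j)},\ \bm e_k^{(j)}+\sqrt{\tau_j}\,\bm B_k^H\bm y_k\big),
\]
where $(\bm s_k^{(j)},\bm e_k^{(j)})$ are the pieces of the standard vector $(\bm s_k,\bm e_k)$. Also, $\bm x_k=\sum_j\sqrt{\tau_j}\,\bm A_k\bm s_k^{(j)}$.

List the scalar entries of all pieces, in the order of the steps, as $W_1,\ldots,W_n$. They have the form \eqref{eq:ulstream} with $p_i=1$, where $\bm a_i$ or $\bm b_i$ is a column of $\sqrt{\tau_j}\bm A_k$ or $\sqrt{\tau_j}\bm B_k$. Choose $\bm L$ and $\bm D$ so that $\epsilon_i^{\ul}=W_i-\E[W_i|W_{<i},\bm y_0]$. Then $\rho_i^{\ul}=-h(W_i|W_{<i},\bm y_0)$.

By the chain rule and the replacement property, the stream rates within one piece sum to the corresponding increment of $\Theta$. Thus the node rates equal the gains. The input $\bm x$, and hence the power, is unchanged.

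\subsection{Downlink}

Choose each $\bm v_k=(\bm\xi_k,\bm\mu_k)$ in \eqref{eq:dlent} to be standard. Replace $\bm x_0$ by $\E[\bm x_0|\bm v_{\cN}]$. The removed part is independent of $\bm v_{\cN}$ and of the noise. Hence neither the power nor any $h(\bm\mu_k|\bm\xi_k,\bm y_k)$ increases, and $\bm r\in\cP(\phi^{\dl})$ still holds.

For $\bm t\in[0,2]^N$, put $t_k'=\min\{t_k,1\}$ and $t_k''=t_k-t_k'$. Define
\begin{equation}\label{eq:dlPhi}
\Phi(\bm t)=h\big((\bm\xi_k[t_k'],\bm\mu_k[t_k''])_{k\in\cN}\big)-\sum_{k\in\cN}h(\bm\mu_k[t_k'']\mid\bm\xi_k,\bm y_k).
\end{equation}
Since $(\bm v_{\cN},\bm y)$ is nonsingular, $\Phi$ is continuous. It equals $\phi^{\dl}(T)$ at twice the indicator vector of $T$. Apply Lemma~\ref{lem:stair}, and subdivide steps so that every coordinate stops at $1$. Split $\bm\xi_k$ according to the steps of coordinate $k$ in $[0,1]$, and split $\bm\mu_k$ according to its steps in $[1,2]$.

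List the scalar entries of the pieces, in the order of the steps, as $U_n,U_{n-1},\ldots,U_1$. At each node, all pieces of $\bm\xi_k$ have higher indices than those of $\bm\mu_k$. Define the streams as follows.
\begin{itemize}
\item If $U_i$ comes from $\bm\xi_k$, it is a quantization stream, and $V_i=U_i$. Since $\bm x_k$ is linear in these entries, the vectors $\bm b_i$ can be chosen to reproduce $\bm x_k$.
\item If $U_i$ comes from $\bm\mu_k$, it is a data stream. Regress $U_i$ on $\bm y_k$ and on the entries $U_j$, $j>i$, of node $k$. Write the residual as $V_i+\bm a_i^H\bm y$, where $V_i$ collects all terms other than $\bm y_k$.
\end{itemize}
Then $\bm V$ is a unit upper-triangular transform of the nonsingular vector $\bm U$. Let $\nu_i=V_i-\E[V_i|V_{>i}]$. This gives $\bm V=\bm L^H\bm\nu$, with independent $\nu_i$ and $\log q_i=h(U_i|U_{>i})$. The CP input is linear in $\bm\nu$, which defines $\bm D$. We have obtained a scheme of the form \eqref{eq:dlstream} with the same input $\bm x$.

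Within one piece, the terms $\log q_i$ sum to the increment of the first term of \eqref{eq:dlPhi}. For a quantization stream, $\Var\epsilon_i^{\dl}=1$. For a piece of $\bm\mu_k$, the terms $h(\epsilon_i^{\dl})$ sum to the increment of $h(\bm\mu_k[t_k'']|\bm\xi_k,\bm y_k)$. This is because conditioning on all pieces of $\bm\xi_k$ amounts to conditioning on $\bm\xi_k$ and on irrelevant independent noise. Thus the node rates again equal the gains, and Proposition~\ref{prop:split} is proved.

\section{Proof of Proposition \ref{prop:Z}}\label{app:Z}

We use Courtade's strong entropy power inequality \cite[Theorem~2]{Courtade}, stated here for complex vectors and normalized entropies. Let $\bm X\in\mathbb C^n$ have finite second moment, and let $Q$ be discrete. Let $\bm Y=\bm X+\bm Z$, where $\bm Z\sim\CN(\bm0,\sigma^2\bm I)$ is independent of $(\bm X,Q)$. If $J$ is conditionally independent of $\bm X$ given $(\bm Y,Q)$, then
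\begin{equation}\label{eq:epi}
2^{[h(\bm Y|Q)-I(\bm X;J|Q)]/n}\ge2^{[h(\bm X|Q)-I(\bm Y;J|Q)]/n}+\sigma^2 .
\end{equation}

In the rest of this appendix, all entropies and mutual informations are divided by $n$. Write $\bm I=(I_a,I_b)$, $\bm J=(J_a,J_b)$, and $\delta=1/250$. Suppose, for a contradiction, that $I(\bm I;\bm J)\ge8-\delta$.

\emph{Step 1: Consequences of the cardinality bounds.} Since $H(\bm I)\ge8-\delta$ and $H(\bm J)\le8$,
\[
I(I_a;I_b)\le\delta,\qquad H(J_b|\bm I)\le H(\bm J|\bm I)\le\delta .
\]
Given $I_a$, the variable $J_a$ is independent of $(I_b,J_b)$. Therefore
\begin{align}
I(I_a;J_a)&=I(\bm I;J_a)\ge I(\bm I;\bm J)-H(J_b)\ge4-\delta,\label{eq:Za}\\
I(I_b;J_b|I_a)&=I(I_b;\bm J|I_a)\ge I(\bm I;\bm J)-H(I_a)\ge4-\delta.\label{eq:Zb}
\end{align}
The left sides are at most $\log(1+p_a)$ and $\log(1+p_b)$, respectively. Hence $p_a,p_b\ge2^{4-\delta}-1>14.955$. The power constraint then gives
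\begin{equation}\label{eq:Zp}
p_a\le18,\qquad p_b\le16 .
\end{equation}
By \eqref{eq:Za}, we also have
\begin{equation}\label{eq:Zh}
h(\bm y_a|I_b)=I(I_a;\bm y_a|I_b)\ge I(I_a;\bm y_a)-I(I_a;I_b)\ge4-2\delta .
\end{equation}
Let $t=I(I_a;J_b|I_b)$. Using \eqref{eq:Zb} for the second relation,
\begin{equation}\label{eq:Zt}
H(J_b|I_b)=t+H(J_b|\bm I)\le t+\delta,\qquad
I(I_b;\bm y_b)\ge I(I_b;J_b)=I(\bm I;J_b)-t\ge4-\delta-t .
\end{equation}

\emph{Step 2: The entropy power inequality.} The quantities in \eqref{eq:Zh} and \eqref{eq:Zt} depend only on the laws of $(\bm I,\bm y_a)$ and $(\bm I,\bm y_b)$. We may therefore recouple the noises in the degraded form of \cite{Costa}:
\[
\bm y_b=\bm y'+\bm s_b,\qquad \bm y'=\tfrac12\bm y_a+\tfrac{\sqrt3}2\bm z',
\]
where $\bm z'$ is a fresh standard vector. Now $J_b$ is a function of $(\bm y',I_b)$. Data processing gives $I(\bm y_a;J_b|I_b)\ge t$, and \eqref{eq:Zt} gives $I(\bm y';J_b|I_b)\le t+\delta$.

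Put $E=2^{h(\bm y'|I_b)}$. Apply \eqref{eq:epi} with $\bm X=\bm y_a/2$, $Q=I_b$, and $J=J_b$. Together with \eqref{eq:Zh}, it yields
\[
E\,2^{-t}\ge\tfrac14\,2^{4-3\delta-t}+\tfrac34 .
\]
Since $4\cdot2^{-3\delta}>3.96$, it follows that
\begin{equation}\label{eq:ZE}
E\ge3.96+\tfrac34\,2^t .
\end{equation}

\emph{Step 3: The contradiction.} The Gaussian entropy bound and \eqref{eq:Zp} give $E\le1+p_a/4\le5.5$. By \eqref{eq:ZE}, $2^t\le2.06$. Since $h(\bm y_b|I_b)=h(\bm y'|I_b)$, \eqref{eq:Zt} and \eqref{eq:ZE} imply
\[
2^{h(\bm y_b)}=E\,2^{I(I_b;\bm y_b)}\ge2^{4-\delta}\big(3.96\cdot2^{-t}+\tfrac34\big)\ge15.95\Big(\frac{3.96}{2.06}+\frac34\Big)>42 .
\]
On the other hand, whatever the correlation between $\bm s_a$ and $\bm s_b$,
\[
2^{h(\bm y_b)}\le1+\big(\tfrac12\sqrt{p_a}+\sqrt{p_b}\big)^2\le1+\big(\tfrac12\sqrt{18}+4\big)^2<39 .
\]
This contradiction proves Proposition~\ref{prop:Z}.

\section{Proofs of Propositions \ref{prop:cut} and \ref{prop:off}}\label{app:gap}

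\subsection{Proof of Proposition \ref{prop:cut}}

Let $\bm K\succeq\bm0$ be an $m\times m$ matrix with diagonal part $\bar{\bm K}$. For every $\bm G$,
\begin{equation}\label{eq:diag}
\log|\bm I+\bm G\bm K\bm G^H|\le\log|\bm I+\bm G\bar{\bm K}\bm G^H|+m .
\end{equation}
To see this, remove the zero rows and columns of $\bm K$. Put $\bm\Sigma=\bar{\bm K}^{-1/2}\bm K\bar{\bm K}^{-1/2}$ and $\bm S=\bar{\bm K}^{1/2}\bm G^H\bm G\bar{\bm K}^{1/2}$. Then
\[
|\bm I+\bm\Sigma\bm S|\le|\bm I+(\bm I+\bm\Sigma)\bm S|=|\bm I+\bm\Sigma|\,|(\bm I+\bm\Sigma)^{-1}+\bm S|\le|\bm I+\bm\Sigma|\,|\bm I+\bm S|.
\]
Since $\bm\Sigma$ has unit diagonal, Hadamard's inequality gives $|\bm I+\bm\Sigma|\le2^m$, which proves \eqref{eq:diag}.

In the uplink, the cut-set bound \cite[Ch.~18]{EGK} gives a single matrix $\bm K\succeq\bm0$ of trace at most $P$ such that
\[
R(T)\le\log|\bm I+\bm H_T\bm K_T\bm H_T^H|+c(T)\qquad\text{for all }T,
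\]
where $\bm K_T$ is the principal submatrix for $T$. Use the input covariance $\bar{\bm K}$ and $\bm B_k=\bm I$, so that $\bm\Lambda_k=\bm I/2$ for $k\in\cN$. By \eqref{eq:diag}, passing to $\bar{\bm K}$ costs at most one bit per transmit antenna. In \eqref{eq:uldet}, the factor $\bm\Lambda_{\bar T}$ costs at most one bit per receive antenna of $T^c$, because $|\bm I+\bm\Lambda^{1/2}\bm S\bm\Lambda^{1/2}|\ge|\bm\Lambda|\,|\bm I+\bm S|$ for $\bm0\preceq\bm\Lambda\preceq\bm I$ and $\bm S\succeq\bm0$. The last sum costs one bit per receive antenna of $T$. The total loss is at most $N_a$.

In the downlink, the cut-set bound gives a matrix $\bm K\succeq\bm0$ of trace at most $P$ such that
\[
R(T)\le\log|\bm I+\bm H_T^H\bm K_{\bar T}\bm H_T|+c(T)\qquad\text{for all }T.
\]
Take $\bm x\sim\CN(\bm0,\bar{\bm K})$ and $\bm u_k=(\bm H^H\bm x)_k+\hat{\bm z}_k$, with fresh standard $\hat{\bm z}_k$. The inputs are independent, so \eqref{eq:dlent} gives
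\[
\phi^{\dl}(T)=h(\bm u_T|\bm x_T)-\sum_{k\in T}h(\bm u_k|\bm x_k,\bm y_k)\ge\log|\bm I+\bm H_T^H\bar{\bm K}_{\bar T}\bm H_T|-\sum_{k\in T}h(\hat{\bm z}_k-\bm z_k).
\]
The last sum is one bit per receive antenna of $T$, and \eqref{eq:diag} costs at most one bit per transmit antenna. Again the total loss is at most $N_a$.

\subsection{Proof of Proposition \ref{prop:off}}

Since $c(T)\ge c(T\cup S)-c(S)$, it suffices to treat $\phi^{\ul}$ and $\phi^{\dl}$.

In the uplink, set $\bm A_k=\bm0$ and $\bm B_k=\bm0$ for $k\in S$. The variables of the other nodes then have their original law conditioned on $\bm s_S=\bm0$. By \eqref{eq:ulent}, the new cut function at $T$, written in the original variables, is
\[
-h(\bm w_{T\setminus S}|\bm w_{(T\cup S)^c},\bm y_0,\bm s_S)\ge-h(\bm w_{T\setminus S}|\bm w_{(T\cup S)^c},\bm y_0)=\phi^{\ul}(T\cup S)-\phi^{\ul}(S).
\]

In the downlink, condition the joint law on $\bm v_S=\bm0$. The nodes of $S$ then have zero inputs and zero auxiliary vectors. By \eqref{eq:dlent}, the new cut function at $T$ is
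\[
h(\bm v_{T\setminus S}|\bm v_S)-\sum_{k\in T\setminus S}\big[h(\bm\xi_k|\bm v_S)+h(\bm\mu_k|\bm\xi_k,\bm y_k,\bm v_S)\big]\ge\phi^{\dl}(T\cup S)-\phi^{\dl}(S).
\]
Neither operation increases the power. Proposition~\ref{prop:off} is proved.

\end{document}
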